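\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\def\R{\mathbb R}
\def\W{\mathcal W}
\def\N{\mathcal N}
\def\A{\mathcal A}

\title{Ridge-Nehari solutions to the Swift--Hohenberg equation\\ via minimization in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and set up}

The stationary Swift--Hohenberg equation
\begin{equation}\label{SH}
(\Delta+1)^2u-\alpha u-\beta u^2+u^3=0
\end{equation}
describes the equilibria in a basic model of pattern formation, which goes back to \cite{SH}. Its one-dimensional and planar radial solutions can be studied by methods of dynamical systems \cite{GL,LS}. For particular values of the parameters, periodic and localized planar patterns have been established with computer assistance, see, e.g., \cite{Blanco,XWX}.

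Another way to obtain entire solutions is to solve a variational problem in a large polyhedron and reflect the result in the faces. This was done in \cite{LNN} for second order equations and in \cite{NSch} for the fractional Laplacian. Kolonitskii, Lerman and Nazarov \cite{KLN} carried out this program for \eqref{SH} with $\alpha<0$ in dimensions $n\le7$. They work in a bounded convex polyhedron $\Omega\subset\R^n$ under the \textbf{half-Neumann boundary conditions}
\begin{equation}\label{BC}
\frac{\partial u}{\partial\mathbf n}=\frac{\partial}{\partial\mathbf n}(\Delta u)=0\quad\text{on}\quad\partial\Omega .
\end{equation}
Their main result \cite[Theorem 3.1]{KLN} says that, for $\beta$ above an explicit threshold, the energy has a minimizer on the ``ridge'' of the Nehari manifold, and this minimizer solves \eqref{SH}--\eqref{BC}. For the dilated domains
\[
\Omega_R=\{Rx\mid x\in\Omega\},\qquad R\ge1,
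\]
the threshold stays bounded, and the solution depends on all variables once $R$ is large.

The existence proof in \cite{KLN}, the only one we know of, passes through nine lemmata. It classifies the restrictions of the energy to rays, computes the height of the ridge on each ray, returns the weak limit of a minimizing sequence from a ``rear slope'' to the ridge, and excludes the degenerate end of the ridge by a separate estimate.

In this paper we replace that analysis by one application of the direct method. We minimize an auxiliary cubic functional over the part of a closed ball where the Nehari functional is nonpositive. This set is weakly compact. The radius is chosen so that a single quantity is positive inside the ball, and its sign both forces the minimizer onto the Nehari manifold and makes the constraint nondegenerate there.

Relaxing a natural constraint to an inequality is a known device in the theory of ground states, see Shatah \cite{Shatah} and also \cite{IMN}. There the auxiliary functional increases along whole rays. This fails for \eqref{SH}, which is why the ball is needed. The splitting of a Nehari manifold into three parts is familiar from Tarantello's work \cite{Tar}. From \cite{KLN} we keep the test function, the energy bound it yields, the lower bound for the energy on the ridge, and the idea of comparing a solution with its lower-dimensional profile.

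Section \ref{S:aux} fixes the notation and collects the analytic tools. In Section \ref{S:var} we prove the main theorem, with one of its two assumptions on $\beta$ omitted. We then show that in $\Omega_R$ the solution is not constant along any direction if $R$ exceeds a bound independent of $\beta$. Sections \ref{S:refl} and \ref{S:skew} deal with entire solutions, and the Appendix contains the proof of a norm equivalence. No statement of \cite{KLN} is used in the proofs.

\section{Auxiliary statements}\label{S:aux}

Throughout, $n\le7$, $\alpha<0$, $\beta>0$, and $\Omega$ is a bounded open convex polyhedron. On the \textbf{energy space}
\[
\W(\Omega)=\Big\{u\in W_2^2(\Omega):\ \frac{\partial u}{\partial\mathbf n}=0\ \text{ on }\partial\Omega\Big\}
\]
we consider the homogeneous functionals
\[
Q[u]=\int\limits_\Omega\big((\Delta u+u)^2-\alpha u^2\big)\,dx,\qquad
B[u]=\beta\int\limits_\Omega u^3\,dx,\qquad
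D[u]=\int\limits_\Omega u^4\,dx
\]
and the \textbf{energy} $E=\frac12Q-\frac13B+\frac14D$. A \textbf{weak solution} of \eqref{SH}--\eqref{BC} is a critical point of $E$. With $f(u)=\alpha u+\beta u^2-u^3$, this means that
\begin{equation}\label{weak}
dE[u]h=\int\limits_\Omega\big((\Delta u+u)(\Delta h+h)-f(u)h\big)\,dx=0\qquad\text{for all }h\in\W(\Omega).
\end{equation}

\begin{lemma}\label{L:norm}
There are $c,C>0$, depending on $\alpha$ alone, such that
\[
c\|u\|^2_{W_2^2(\Omega)}\le Q[u]\le C\|u\|^2_{W_2^2(\Omega)},\qquad u\in\W(\Omega).
\]
\end{lemma}

We postpone the proof to the Appendix.
\medskip

The Sobolev and Rellich--Kondrachov theorems are used in the following form \cite[Theorems 4.12 and 6.3]{AF}. If a bounded domain of dimension $n\le7$ satisfies the interior cone condition, then $W_2^2$ is compactly embedded into $L_3$ and $L_4$, with embedding constants depending only on $n$ and the cone. Thus $\W(\Omega)$ is a Hilbert space with the norm $\sqrt Q$, and $B$, $D$ are smooth and sequentially weakly continuous on it. A cone that serves for $\Omega$ serves for every $\Omega_R$, so
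\begin{equation}\label{Sob}
\|u\|_{L_m(\Omega_R)}\le C(\Omega)\|u\|_{W_2^2(\Omega_R)},\qquad u\in W_2^2(\Omega_R),\quad m=3,4,\quad R\ge1.
\end{equation}
As in \cite{KLN}, we put
\[
S_m=S_m(\Omega)=\inf_{0\ne u\in\W(\Omega)}\ (Q[u])^{\frac12}\,\Big|\int\limits_\Omega u^m\,dx\Big|^{-\frac1m},\qquad m=3,4.
\]

\begin{lemma}\label{L:S}
There is $C=C(\alpha,\Omega)$ such that $C^{-1}\le S_m(\Omega_R)\le C$ for all $R\ge1$.
\end{lemma}

\begin{proof}
Lemma \ref{L:norm} and \eqref{Sob} give the left inequality. For the right one, fix a nonzero nonnegative smooth function supported in a small ball inside $\Omega$. A translate of it is admissible in each $\Omega_R$.
\end{proof}

\begin{remark}\label{R:reg}
We recall the standard interior regularity: a distributional solution $u\in L_{4,\rm loc}$ of \eqref{SH} in an open set is real analytic. Indeed, if $u\in L_{q,\rm loc}$ with $4\le q<\infty$, then $(\Delta+1)^2u=f(u)$ gives $u\in W^4_{q/3,\rm loc}$. Since $\frac3q-\frac4n\le\frac1q-\frac1{14}$, finitely many applications of the Sobolev theorem show that $u$ is locally bounded. Then $u$ is smooth by the $L_p$ and Schauder estimates, and smooth solutions of analytic elliptic equations are analytic \cite{Morrey}.
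\end{remark}

\section{Variational solutions in a polyhedron}\label{S:var}

Set
\[
L[u]=dE[u]u=Q[u]-B[u]+D[u],\qquad H[u]=dL[u]u=2Q[u]-3B[u]+4D[u].
\]
The \textbf{ridge} of the Nehari manifold and the \textbf{end of the ridge} are, respectively,
\[
\N_-=\{u\ne0:\ L[u]=0,\ H[u]<0\},\qquad \N_0=\{u\ne0:\ L[u]=0,\ H[u]=0\}.
\]
We shall minimize $G=3Q-B$ and keep track of the sign of $P=2Q-B$. The definitions give
\begin{equation}\label{id}
12E=G+3L,\qquad G=Q+P,\qquad dG[u]u=3P[u],\qquad H=4L-P.
\end{equation}

\subsection{Minimization in a ball}

Let $\rho=4S_3^6\beta^{-2}$. By the definition of $S_3$,
\begin{equation}\label{cubic}
B[u]\le2Q[u]\sqrt{Q[u]/\rho},\qquad u\in\W(\Omega),
\end{equation}
and the constant here is sharp. In particular, $P[u]\ge0$ if $Q[u]\le\rho$, and $P[u]>0$ if $0<Q[u]<\rho$.

\begin{theorem}\label{T:main}
Let $\beta>2S_3^3S_4^{-2}$. Then $E$ attains its minimum on $\N_-\cup\N_0$. Every minimizer $U$ lies in $\N_-$, is a weak solution of \eqref{SH}--\eqref{BC}, and satisfies
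\begin{equation}\label{bounds}
\rho/4\le Q[U]\le12E[U]<\rho.
\end{equation}
\end{theorem}

\begin{proof}
1. Consider the set
\[
\A=\{u\in\W(\Omega)\setminus\{0\}:\ Q[u]\le\rho,\ L[u]\le0\}.
\]
On $\A$ we have $Q\le B$, so \eqref{cubic} gives $B\ge Q\ge\rho/4$. Hence no sequence in $\A$ tends weakly to zero. As $Q$, $L$ and $G$ are sequentially weakly lower semicontinuous, $G$ attains its minimum on $\A$, provided $\A$ is not empty.
\medskip

2. Let $w$ maximize $B$ in the ball $\{Q\le\rho\}$. Since \eqref{cubic} is sharp, $B[w]=2\rho$ and $Q[w]=\rho$. The assumption on $\beta$ reads $\rho<S_4^4$, so $D[w]\le S_4^{-4}\rho^2<\rho$ and $L[w]<0$. For $t$ slightly less than $1$ we therefore have
\[
tw\in\A,\qquad G[tw]=(3t^2-2t^3)\rho<\rho.
\]
Now let $U$ be any minimizer of $G$ on $\A$. From $P[U]\ge0$ we get $Q[U]\le G[U]<\rho$, and consequently $P[U]>0$.
\medskip

3. By \eqref{id}, $dG[U]U>0$. If $L[U]$ were negative, then for $t$ slightly less than $1$ we would have $tU\in\A$ and $G[tU]<G[U]$. Thus $L[U]=0$ and $H[U]=-P[U]<0$. So $U\in\N_-$, and \eqref{bounds} holds.

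Since $0<Q[U]<\rho$, the function $U$ is a local minimizer of $E=G/12$ on $\{L=0\}$. Moreover, $dL[U]\ne0$ because $H[U]\ne0$. The Lagrange rule gives $dE[U]=\lambda\,dL[U]$. Evaluating both sides at $U$, we find $0=\lambda H[U]$. Hence $\lambda=0$ and $dE[U]=0$.
\medskip

4. Finally, let $v\in\N_-\cup\N_0$ satisfy $E[v]\le E[U]$. Then $P[v]=-H[v]\ge0$, so
\[
Q[v]\le G[v]=12E[v]\le G[U]<\rho.
\]
Thus $v$ belongs to $\A$ and minimizes $G$ there. It follows that $E[v]=E[U]$ and that all we proved for $U$ holds for $v$.
\end{proof}

Following \cite{KLN}, we refer to these minimizers as \textbf{ridge-Nehari solutions}.

\begin{remark}
The hypothesis of \cite[Theorem 3.1]{KLN} is $\beta>2\max\{\sqrt{1-\alpha},\,S_3^3S_4^{-2}\}$, so Theorem \ref{T:main} contains that result. By Lemma \ref{L:S},
\[
\bar\beta=\bar\beta(\alpha,\Omega):=\sup_{R\ge1}\,2S_3^3(\Omega_R)S_4^{-2}(\Omega_R)<\infty .
\]
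For $\beta>\bar\beta$ the theorem applies to all the domains $\Omega_R$ at once.
\end{remark}

\subsection{Irreducibility for large $R$}

We compare two estimates of the $L_3$ norm.

\begin{lemma}\label{L:lower}
There is $c_0=c_0(\alpha,\Omega)>0$ such that, for $\beta>\bar\beta$ and $R\ge1$, every ridge-Nehari solution $U$ in $\Omega_R$ satisfies
\[
\|U\|_{L_3(\Omega_R)}\ge c_0\|U\|_{W_2^2(\Omega_R)}.
\]
\end{lemma}

\begin{proof}
From $L[U]=0$ and \eqref{bounds} we get $B[U]\ge Q[U]\ge\rho^{-1/2}(Q[U])^{3/2}$, that is,
\[
\int\limits_{\Omega_R}U^3\,dx\ge\frac{(Q[U])^{3/2}}{2S_3^3(\Omega_R)}.
\]
It remains to apply Lemmata \ref{L:norm} and \ref{L:S}.
\end{proof}

\begin{lemma}\label{L:upper}
Suppose that $\Omega=\omega\times\omega'$ in some Cartesian coordinates, where $\omega\subset\R^k$, $1\le k\le n$. If $u\in W_2^2(\Omega_R)$ is independent of $x_1,\dots,x_k$, then
\[
\|u\|_{L_3(\Omega_R)}\le C(\omega,\omega')\,R^{-k/6}\|u\|_{W_2^2(\Omega_R)}.
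\]
\end{lemma}

\begin{proof}
Write $u(x)=g(x_{k+1},\dots,x_n)$. By \eqref{Sob} for $\omega'$,
\[
\|u\|_{L_3(\Omega_R)}=|\omega_R|^{\frac13}\|g\|_{L_3(\omega'_R)}\le C|\omega_R|^{\frac13}\|g\|_{W_2^2(\omega'_R)}=C|\omega_R|^{-\frac16}\|u\|_{W_2^2(\Omega_R)}.
\]
For $k=n$ the profile $g$ is a number, and both its norms are read as $|g|$.
\end{proof}

For large $R$ these lemmata exclude constants and, in product domains, functions independent of one factor. These are the cases treated in \cite[Subsection 3.4]{KLN}. Analyticity shows that there are no other cases.

\begin{theorem}\label{T:irr}
There is $R_0=R_0(\alpha,\Omega)$ such that, for $\beta>\bar\beta$ and $R>R_0$, every ridge-Nehari solution $U$ in $\Omega_R$ satisfies $\partial_eU\not\equiv0$ for all $e\in\R^n\setminus\{0\}$.
\end{theorem}

\begin{proof}
Suppose that the subspace $V=\{e:\partial_eU\equiv0\}$ is nontrivial. Let $F$ be an $(n-1)$-dimensional face of $\Omega_R$ whose normal $\nu$ is not in $V^\perp$. Then some $e\in V$ is transversal to $F$. The function $\partial_\nu U\in W_2^1(\Omega_R)$ has zero trace on $F$ and is constant along $e$, so it vanishes on a nonempty open subset of $\Omega_R$. By Remark \ref{R:reg} it vanishes identically, that is, $\nu\in V$.

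Thus the normal of each face lies in $V$ or in $V^\perp$, and $\Omega=\omega\times\omega'$ with $\omega\subset V$, $\omega'\subset V^\perp$. Since $\omega$ is bounded, $V$ is spanned by normals of faces, so only finitely many such decompositions of $\Omega$ can occur. Lemmata \ref{L:lower} and \ref{L:upper} now give $c_0\le C(\Omega)R^{-1/6}$, which is false for large $R$.
\end{proof}

\section{Entire solutions generated by reflections}\label{S:refl}

Let $\Gamma$ be the group generated by the reflections in the $(n-1)$-dimensional faces of $\Omega$. We say that $\Omega$ is a \textbf{fundamental domain} if the polyhedra $\gamma\Omega$, $\gamma\in\Gamma$, are pairwise disjoint and their closures cover $\R^n$.\footnote{These are the checkerwise tilings of \cite{NSch,KLN}, the color of $\gamma\Omega$ being the orientation of $\gamma$. Conversely, in a checkerwise tiling by reflections every dihedral angle is $\pi$ divided by an integer, and such a polyhedron has the stated property by Coxeter's classical theorem.} The repeated even extension of $u$ is then defined by $\mathbf u(\gamma x)=u(x)$ for $x\in\Omega$, $\gamma\in\Gamma$.

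\begin{theorem}\label{T:entire}
If $u$ is a weak solution of \eqref{SH}--\eqref{BC} in a fundamental domain, then $\mathbf u$ is a classical solution of \eqref{SH} in $\R^n$.
\end{theorem}

\begin{proof}
Given $\phi\in\mathcal C_0^\infty(\R^n)$, form the locally finite sum $h=\sum_{\gamma\in\Gamma}\phi\circ\gamma$. It is smooth and even with respect to each face, so it satisfies both conditions \eqref{BC}. Substituting $h$ into \eqref{weak} and using Green's formula, we obtain
\[
0=\int\limits_\Omega\big(u\,(\Delta+1)^2h-f(u)h\big)\,dx=\int\limits_{\R^n}\big(\mathbf u\,(\Delta+1)^2\phi-f(\mathbf u)\phi\big)\,dx.
\]
Since $\mathbf u\in L_{4,\rm loc}(\R^n)$, Remark \ref{R:reg} applies.
\end{proof}

Hence, for every fundamental domain $\Omega$, every $\beta>\bar\beta$ and every $R>R_0$, equation \eqref{SH} has a bounded entire solution which is even with respect to the faces of $\Omega_R$ and is not constant along any direction.

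\section{Skew-periodic solutions}\label{S:skew}

Now let $\Omega$ be the parallelepiped spanned by a basis $h_1,\dots,h_n$, and let $\Gamma$ be the group of translations generated by this basis. Replace $\W(\Omega)$ by the space of $\Gamma$-periodic functions in $W^2_{2,\rm loc}(\R^n)$, and redefine $S_m$ and $\bar\beta$ accordingly. Lemma \ref{L:norm} then follows from Parseval's identity. The proofs of Lemmata \ref{L:S} and \ref{L:lower} and of Theorem \ref{T:main} need no change. The same is true for Theorem \ref{T:entire}, where the boundary terms now cancel by periodicity. So for $\beta>\bar\beta$ and $R\ge1$ we obtain entire ridge-Nehari solutions with periods $Rh_1,\dots,Rh_n$.

\begin{theorem}\label{T:skew}
Theorem \ref{T:irr} remains true in the periodic setting.
\end{theorem}

\begin{proof}
Let $\partial_eU\equiv0$ for some $e\ne0$. Take a cube $K\supset\Omega$ centered at the origin, with side $2\operatorname{diam}\Omega$ and with an edge parallel to $e$. It is covered by at most $N$ cells $\gamma\overline\Omega$, where $N$ does not depend on $e$. Lemma \ref{L:upper} for $K$ gives
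\[
\|U\|_{L_3(\Omega_R)}\le\|U\|_{L_3(K_R)}\le CR^{-\frac16}\|U\|_{W_2^2(K_R)}\le C\sqrt N\,R^{-\frac16}\|U\|_{W_2^2(\Omega_R)},
\]
with $C$ independent of $e$. For large $R$ this contradicts Lemma \ref{L:lower}.
\end{proof}

\begin{corollary}
Let $(h_i)$ and $(h_i')$ be two bases such that, for every orthogonal map $O$, the transition matrix from $(h_i)$ to $(Oh_i')$ has an irrational entry.\footnote{Compare \cite[Theorem 5.1]{KLN}, where the orthogonal factor multiplies the transition matrix. We apply it to the basis vectors, since this is how a rotation acts on the periods.} Then for large $R$ no isometry of $\R^n$ carries one of the corresponding solutions into the other.
\end{corollary}

\begin{proof}
The periods of the first solution form a closed subgroup of $\R^n$. By Theorem \ref{T:skew} it contains no line, so it is a lattice. If an isometry existed, this lattice would contain all the vectors $Rh_i$ and $ROh_i'$ for some $O$. The transition matrix would then be rational.
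\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:norm}}

For $u\in\W(\Omega)$ we have
\[
|\alpha|\,\|u\|_{L_2}^2\le Q[u],\qquad \|\Delta u\|_{L_2}\le\sqrt{Q[u]}+\|u\|_{L_2},\qquad \|\nabla u\|^2_{L_2}=-\int\limits_\Omega u\,\Delta u\,dx,
\]
and also $Q[u]\le2\|\Delta u\|^2_{L_2}+(2-\alpha)\|u\|^2_{L_2}$. So the lemma follows from the identity
\begin{equation}\label{Hess}
\int\limits_\Omega|\nabla^2u|^2\,dx=\int\limits_\Omega(\Delta u)^2\,dx .
\end{equation}
Identities of this type on polyhedra are known, see \cite{CD,CDS}. In \cite{KLN}, \eqref{Hess} is derived from pointwise estimates of Neumann eigenfunctions near the edges. We use instead the usual cut-off argument for sets of codimension two.

Fix $u\in\W(\Omega)$. On the space of vector fields $X\in W_2^1(\Omega;\R^n)$ with $X\cdot\mathbf n=0$ on $\partial\Omega$, consider the bounded linear functional
\[
\ell(X)=\int\limits_\Omega\Big(\sum_{i,j}\partial_i\partial_ju\,\partial_iX_j-\Delta u\,\operatorname{div}X\Big)\,dx.
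\]
We show that $\ell=0$; the choice $X=\nabla u$ then gives \eqref{Hess}. Denote by $\Sigma$ the union of the closed faces of $\Omega$ of dimension at most $n-2$.

First let $X$ vanish near $\Sigma$. By a partition of unity we may assume that $X$ is supported in an open ball which either lies in $\Omega$ or meets $\Omega$ in a half-ball. In the first case $\ell(X)=0$, because distributional derivatives commute. In the second case, extend $u$ and the tangential components of $X$ evenly across the face, and the normal component oddly. By the boundary conditions, the extensions belong to $W_2^2$ and $W_2^1$ in the ball, respectively. The integrand is even, so we are back in the first case.

Next let $X$ be bounded. Take a Lipschitz function $0\le\eta_\varepsilon\le1$ with $|\nabla\eta_\varepsilon|\le1/\varepsilon$ which equals $0$ in the $\varepsilon$-neighborhood of $\Sigma$ and $1$ outside the $2\varepsilon$-neighborhood. The latter has volume $O(\varepsilon^2)$, so the fields $\eta_\varepsilon X$ are bounded in $W_2^1$. As $\varepsilon\to0$ they tend to $X$ in $L_2$, hence weakly in $W_2^1$, and $\ell(X)=0$.

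Finally, for arbitrary $X$ the fields $X/\sqrt{1+\varepsilon|X|^2}$ are bounded and tangent to $\partial\Omega$. Their $W_2^1$ norms do not exceed that of $X$, and they tend to $X$ in $L_2$. Again the convergence is weak in $W_2^1$, and $\ell(X)=0$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AF} R.A. Adams, J.J.F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Blanco} D. Blanco, Proving periodic solutions and branches in the 2D Swift Hohenberg PDE with hexagonal and triangular symmetry, arXiv:2602.12491.

\bibitem{CD} M. Costabel, M. Dauge, Maxwell and Lam\'e eigenvalues on polyhedra, \emph{Math. Methods Appl. Sci.} \textbf{22} (1999), 243--258.

\bibitem{CDS} G. Csat\'o, B. Dacorogna, S. Sil, On the best constant in Gaffney inequality, \emph{J. Funct. Anal.} \textbf{274} (2018), 461--503.

\bibitem{GL} L.Yu. Glebsky, L.M. Lerman, On small stationary localized solutions for the generalized 1-D Swift--Hohenberg equation, \emph{Chaos} \textbf{5} (1995), 424--431.

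\bibitem{IMN} S. Ibrahim, N. Masmoudi, K. Nakanishi, Scattering threshold for the focusing nonlinear Klein--Gordon equation, \emph{Anal. PDE} \textbf{4} (2011), 405--460.

\bibitem{KLN} S.B. Kolonitskii, L.M. Lerman, A.I. Nazarov, Entire solutions to the Swift--Hohenberg equation via a variational approach, \emph{Calc. Var. Partial Differential Equations} \textbf{64} (2025), Paper 149. Statement numbers refer to arXiv:2404.05066.

\bibitem{LNN} L.M. Lerman, P.E. Naryshkin, A.I. Nazarov, Abundance of entire solutions to nonlinear elliptic equations by the variational method, \emph{Nonlinear Anal.} \textbf{190} (2020), 111590.

\bibitem{LS} D. Lloyd, B. Sandstede, Localized radial solutions of the Swift--Hohenberg equation, \emph{Nonlinearity} \textbf{22} (2009), 485--524.

\bibitem{Morrey} C.B. Morrey, Jr., On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I, \emph{Amer. J. Math.} \textbf{80} (1958), 198--218.

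\bibitem{NSch} A.I. Nazarov, A.P. Shcheglova, Solutions with various structures for semilinear equations in $\R^n$ driven by fractional Laplacian, \emph{Calc. Var. Partial Differential Equations} \textbf{62} (2023), Paper 112.

\bibitem{Shatah} J. Shatah, Unstable ground state of nonlinear Klein--Gordon equations, \emph{Trans. Amer. Math. Soc.} \textbf{290} (1985), 701--710.

\bibitem{SH} J. Swift, P.C. Hohenberg, Hydrodynamic fluctuations at the convective instability, \emph{Phys. Rev. A} \textbf{15} (1977), 319--328.

\bibitem{Tar} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{9} (1992), 281--304.

\bibitem{XWX} K. Xie, J. Wu, X. Xie, Growth and coexistence of localized hexagonal patches in the planar Swift--Hohenberg equation, arXiv:2612.04282.

\end{thebibliography}

\end{document}
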